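\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\join}[2]{\mathbin{{}_{#1}{\bowtie}_{#2}}}
\newcommand{\Mn}{M$^\natural$}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title[A canonical tree decomposition in every rank]{A canonical tree decomposition for oriented matroids of every rank, and the number of decomposable order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouvel, F\'eray, Goaoc and Koechlin proved that the chirotope of a planar point set in general position is described by a unique canonical tree of smaller chirotopes. We remove both hypotheses: every connected oriented matroid, of any rank and uniform or not, has a unique canonical tree. The pieces are glued along flags, each piece is indecomposable or alternating, and the oriented matroid is realizable exactly when all its pieces are. In the plane, we also prove that $d_n\sim 4n\,t_{n-1}$, where $t_n$ counts chirotopes and $d_n$ counts decomposable ones. This holds for realizable and for abstract chirotopes. For the latter we obtain $d_n/t_n=2^{-\Theta(n)}$, which answers a question of the same authors.
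\end{abstract}

\maketitle

\section{Introduction}

A finite set of points in $\R^d$ assigns to each of its $(d+1)$-tuples a sign, the orientation of the simplex that it spans. This map is the \emph{chirotope} of the set. Its combinatorial abstraction is one of the standard presentations of an oriented matroid of rank $d+1$; see~\cite{BLSWZ}.

\medskip

Bouvel, F\'eray, Goaoc and Koechlin~\cite{BFGK} developed a modular decomposition for chirotopes of planar sets in general position. Their main theorem associates a unique canonical tree with each such chirotope. They leave aside degenerate configurations and higher dimensions, and note that their definitions are tied to maps of three arguments. In this paper we treat the general case, by letting one side of a decomposition see the other as a \emph{flag} rather than as a point.

\medskip

Our contributions are as follows.
\begin{itemize}
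\item We prove that a canonical tree exists and is unique in every rank, with no assumption of general position, acyclicity or realizability. The theorem of~\cite{BFGK} is a special case.
\item We show that the chirotope axioms and realizability can be checked node by node.
\item We replace the bounds of~\cite{BFGK} on the number of decomposable planar chirotopes by an asymptotic formula, which also holds for abstract chirotopes.
\end{itemize}

A \emph{planar chirotope} is a chirotope in the sense of~\cite{BFGK}: uniform, acyclic and of rank~$3$, but not necessarily realizable. A \emph{bipartition} has two nonempty sides, and is \emph{trivial} if one side is a singleton. Two bipartitions \emph{cross} if each side of one meets each side of the other. For $m\in\R^E$ and $S\subseteq E$, we put $m(S)=\sum_{e\in S}m_e$ and $|m|=m(E)$. We identify $e\in E$ with the corresponding unit vector, and write $[n]=\{1,\dots,n\}$.

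\subsection{Context and motivation}

\subsubsection*{The planar decomposition.}
A bipartition $\{X,Y\}$ of a planar chirotope $\kappa$ is \emph{modular}, and its sides are \emph{modules}, if $\kappa(x,x',y)$ is independent of $y\in Y$ for all $x,x'\in X$, and likewise with $X$ and $Y$ exchanged. For point sets, this says that $X$ and $Y$ are mutually avoiding. The chirotope is then the \emph{bowtie} of two factors, each obtained by replacing one side with a single extreme element, called a proxy. Iterating gives a tree of planar chirotopes. By~\cite[Theorem~1.3]{BFGK}, exactly one such tree has only convex or indecomposable nodes and no two adjacent convex nodes.

\subsubsection*{Higher dimensions.}
Mutual avoidance does not support such a theory in $\R^3$. It does not involve the simplices with two vertices on each side, and it is not stable under uncrossing. Indeed, take six points $1,\dots,6$ along the moment curve. Neither $\{2,3\}$ nor $\{3,4\}$ is separated by a plane spanned by its complement, yet the plane through $\{2,3,4\}$ separates $1$ from $5$. We therefore use a condition that involves all simplices and is invariant under reorientation.

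\subsubsection*{Counting.}
Let $t_n$ be the number of realizable planar chirotopes on $[n]$, and $d_n$ the number of those with a nontrivial modular bipartition. Theorem~1.5 of~\cite{BFGK} gives
\[(3-o(1))\,n\,t_{n-1}\le d_n\le O(n^{-3})\,t_n .\]
These two bounds are not known to have the same order. The proportion of decomposable abstract chirotopes is posed there as an open problem.

\subsection{Our results}

\subsubsection*{Sign functions and chirotopes.}
A \emph{word} on a finite set $E$ is an expression $w=e_1^{m_1}\cdots e_k^{m_k}$ with distinct $e_i\in E$ and integers $m_i\ge0$. Blocks with exponent $0$ may be inserted or omitted. The \emph{type} of $w$ is its vector of exponents $m\in\N^E$, and its \emph{length} is $|w|=|m|$. One should think of $e^j$ as the $j$-dimensional subspace of a flag attached to $e$.

A \emph{sign function} of rank $r\ge1$ on $E$ is a map $\chi$ from words of length $r$ to $\{-1,0,1\}$ with the following two properties.
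\begin{description}
\item[(symmetry)] Exchanging adjacent blocks $e^i$ and $f^j$ multiplies $\chi$ by $(-1)^{ij}$.
\item[(exchange)] The \emph{support} $P$ of $\chi$, that is, the set of types on which $\chi\neq0$, is \emph{M-convex}. This means that $P\ne\emptyset$ and that, for $m,m'\in P$ with $m_e>m'_e$, there is $f$ with $m_f<m'_f$ such that $m-e+f$ and $m'+e-f$ lie in $P$.
\end{description}
Once $E$ is ordered, we write $\chi(m)$ for the value of $\chi$ on the increasing word of type $m$. We call $\chi$ a \emph{chirotope} if it also satisfies the following condition, which does not depend on the order (see Section~\ref{s:bowtie}).
\begin{description}
\item[(three terms)] Let $\sigma\in\N^E$ with $|\sigma|=r-2$, let $a<b<c<d$, and put $[ef]=\chi(\sigma+e+f)$. The numbers $[ab][cd]$, $-[ac][bd]$ and $[ad][bc]$ all vanish or include both $1$ and $-1$.
\end{description}
The chirotopes with support in $\{0,1\}^E$ are exactly those of oriented matroids~\cite[Theorem~3.6.2]{BLSWZ}. We call them \emph{ordinary}.

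The values of $m_e$ on the support form an interval $[\ell_e,h_e]$ of integers, the \emph{levels} of $e$. To \emph{re-sign} $e$ by a map $\eps:\N\to\{\pm1\}$ is to multiply $\chi$ by $\eps(m_e)$. A \emph{realization} of $\chi$ attaches to each $e$ a sequence $V_e$ of $h_e$ vectors of $\R^r$ so that:
\begin{enumerate}
\item[(R1)] if the type of $w$ is in the support, then $\chi(w)$ is the sign of the determinant obtained by replacing each block $e^j$ with the first $j$ vectors of $V_e$;
\item[(R2)] if a basis of $\R^r$ consists of $m_e$ vectors of $V_e$ for each $e$, then $m$ is in the support.
\end{enumerate}
For ordinary chirotopes, this is the usual notion of realization.

We call $\chi$ \emph{connected} if $m(S)$ is nonconstant on the support whenever $\emptyset\ne S\subsetneq E$. For ordinary chirotopes this is matroid connectivity. Every oriented matroid is the direct sum of its connected components, so nothing is lost by assuming it.

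\subsubsection*{Bowtie products.}
Let $\chi$ and $\xi$ be sign functions of rank $r$ on disjoint sets $X\uplus\{x\}$ and $Y\uplus\{y\}$. We say that $x$ and $y$ are \emph{matched} if the levels of $y$ are the numbers $r-j$, for $j$ a level of $x$. In that case we define the \emph{bowtie} $\kappa=\chi\join xy\xi$ on $X\cup Y$ by the symmetry rule and
\begin{equation}\label{eq:bowtie}
\kappa(uv)=\chi\big(u\,x^{|v|}\big)\;\xi\big(y^{|u|}\,v\big),
\end{equation}
where $u$ is a word on $X$, $v$ is a word on $Y$, and $|u|+|v|=r$. We call $\chi$ and $\xi$ the \emph{factors}.

\begin{proposition}\label{p:bowtie}
If $x$ and $y$ are matched, then $\chi\join xy\xi$ is a sign function. Moreover:
\begin{enumerate}[(i)]
\item it is a chirotope if and only if $\chi$ and $\xi$ are chirotopes;
\item it is realizable if and only if $\chi$ and $\xi$ are realizable.
\end{enumerate}
\end{proposition}

\subsubsection*{Decorated trees.}
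A \emph{decorated tree} carries at each node a sign function of rank $r$. The ground sets are disjoint and have at least three elements. Each edge is oriented and selects a matched pair of \emph{proxies}, one at each end, and different edges use different proxies. To \emph{contract} an edge is to merge its ends into one node decorated by their bowtie. Contracting all edges of a tree $T$, in any order, gives the sign function $\chi_T$ \emph{represented} by $T$.

Two decorated trees are \emph{equivalent} if they are related by the following operations, none of which changes $\chi_T$:
\begin{itemize}
\item renaming proxies;
\item re-signing the two proxies of an edge by $j\mapsto\eps(j)$ and $j\mapsto\eps(r-j)$, respectively;
\item reversing an edge and re-signing one of its proxies by $j\mapsto(-1)^{j(r-j)}$.
\end{itemize}

\subsubsection*{Canonical trees.}
A sign function is \emph{indecomposable} if it is not a bowtie with $|X|,|Y|\ge2$. It is \emph{alternating} if, for some ordering $e_1,\dots,e_k$ of its ground set and some maps $\eps_i:\N\to\{-1,0,1\}$,
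\begin{equation}\label{eq:alt}
\chi(e_1^{m_1}\cdots e_k^{m_k})=\eps_1(m_1)\cdots\eps_k(m_k)\qquad\text{whenever }|m|=r .
\end{equation}
The connected ordinary examples are, up to sign and reorientation, the chirotopes of points on the moment curve. They play the role that convex position plays in the plane. A decorated tree is \emph{canonical} if each decoration is indecomposable or alternating, and no edge can be contracted into an alternating node.

\begin{theorem}\label{t:main}
Every connected sign function $\kappa$ on at least three elements is represented by a canonical tree, and this tree is unique up to equivalence. Moreover, $\kappa$ is a chirotope (respectively, is realizable) if and only if all the decorations are chirotopes (respectively, are realizable).
\end{theorem}

The theorem applies in particular to connected oriented matroids of every rank. The proof also shows that every bowtie decomposition of $\kappa$ can be read at a node of the canonical tree. We deduce~\cite[Theorem~1.3]{BFGK} from it in Section~\ref{s:plane}.

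\subsubsection*{The number of decomposable planar chirotopes.}
In the next statement, $t_n$ counts either the realizable planar chirotopes on $[n]$ or all of them (the \emph{abstract} case). In both cases $d_n$ counts those with a nontrivial modular bipartition, exactly as in~\cite{BFGK}.

\begin{theorem}\label{t:count}
In both the realizable and the abstract case,
\[d_n=\Big(4-\frac8{n^2-3n+4}\Big)\,n\,t_{n-1}+O(n^2t_{n-2})\;\sim\;4n\,t_{n-1}.\]
\begin{enumerate}[(i)]
\item In the abstract case, $d_n/t_n=2^{-\Theta(n)}$.
\item In the realizable case, $\Omega(n^{-9})\le d_n/t_n\le(32+o(1))\,n^{-3}$. For every $L>1$, the integers $n$ with $d_n/t_n<\frac{32}{L}n^{-3}$ have upper density at most $4/\ln L$.
\end{enumerate}
\end{theorem}

The realizable case rests on the following bound. For comparison, Warren's theorem gives about $(3.3\,n^4)^n$; see the proof of~\cite[Proposition~5.2]{BFGK}.

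\begin{proposition}\label{p:bezout}
For $n\ge3$, there are at most $\big((n+1)^4/8\big)^n$ realizable planar chirotopes on $[n]$.
\end{proposition}

\subsection{Discussion and related work}

\subsubsection*{Decomposition theories.}
The bowtie, the proxies and the form of Theorem~\ref{t:main} are modeled on~\cite{BFGK}, where uniqueness is proved by rewriting. We follow instead the approach of Cunningham and Edmonds~\cite{CE} and use their theorem on crossing families. What is specific to our setting is the choice of the pieces, the uncrossing lemma, the classification of the degenerate pieces, and realizability. The joins and meets of~\cite{BFGK2} are different, planar, operations, for which canonical forms are not studied.

\subsubsection*{Flags and gluing.}
Determinants of initial segments of flags are the basic invariants of Fock and Goncharov~\cite{FG}, and alternating sign functions are analogues of their positive configurations. Pl\"ucker relations on M-convex sets are studied in~\cite{BHKKL}; we impose only the three-term relations with four distinct indices. Our product is close in spirit to the $2$-sum, to the union of oriented matroids~\cite{LW} and to the free product of matroids~\cite{CS}. See~\cite{Nar} for related ways of linking unoriented matroids.

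\subsubsection*{Enumeration.}
The reduction to a sum over module sizes and the use of the Goaoc--Welzl theorem~\cite{GW} come from~\cite{BFGK}. Proposition~\ref{p:bezout} replaces the analysis of quasi-modules made there. Its proof combines two known tools: counting regions by critical points, as in~\cite{CHKS}, and the multihomogeneous B\'ezout bound, used for rigid graphs in~\cite{BES}.

\subsection{Perspectives}
\begin{enumerate}
\item The authors of~\cite{BFGK} expect $d_n/t_n=\Theta(n^{-3})$ in the realizable case. We do not prove this for every $n$. By Theorem~\ref{t:count} it is equivalent to $t_n=O(n^4t_{n-1})$, and it holds along sets of lower density arbitrarily close to $1$.
\item How fast can the tree of Theorem~\ref{t:main} be computed, and which counting problems in higher dimension does it simplify?
\end{enumerate}

\subsection{Outline of the paper}
\begin{itemize}
\item Sections~\ref{s:prel} and~\ref{s:splits} set up the tools and prove Proposition~\ref{p:bowtie}.
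\item Section~\ref{s:canonical} proves Theorem~\ref{t:main} and specializes it to the plane.
\item Section~\ref{s:count}, which is independent of the others, proves Proposition~\ref{p:bezout} and Theorem~\ref{t:count}.
\end{itemize}

\section{Preliminary: some properties of M-convex sets}\label{s:prel}

A finite set $Q\subset\N^X$ is \emph{\Mn-convex} if $\{(m,s-|m|):m\in Q\}$ is M-convex for large $s$. These are the sets of integer points of bounded integral generalized polymatroids in $\R_{\ge0}^X$. The following facts are classical; see~\cite{FT} and~\cite[Chapter~4]{Mur}.

\begin{lemma}\label{l:facts}\leavevmode
\begin{enumerate}[(a)]
\item M-convex sets and their coordinate projections are \Mn-convex. So are Cartesian products of \Mn-convex sets.
\item An \Mn-convex set $Q\subset\N^X$ is the set of integer points of $\conv Q$, and this polytope is defined by inequalities $a_S\le z(S)\le b_S$ with $S\subseteq X$.
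\item If $Q$ is \Mn-convex and meets $H=\{z:|z|=r\}$, then $Q\cap H$ is M-convex and $\conv(Q\cap H)=(\conv Q)\cap H$.
\end{enumerate}
\end{lemma}

We record three consequences.

\begin{lemma}\label{l:moves}
Let $Q$ be \Mn-convex.
\begin{enumerate}[(a)]
\item If $m\le m'\le m''$ are integer vectors and $m,m''\in Q$, then $m'\in Q$.
\item If $m\in Q$ and $|m|$ is not maximal on $Q$, then $m+e\in Q$ for some $e$. If $|m|$ is not minimal, then $m-e\in Q$ for some $e$.
\item If $Q$ is M-convex, then any two of its points are joined within $Q$ by steps $m\to m-e+f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from Lemma~\ref{l:facts}(b). For~(b), apply the exchange property to the additional coordinate $s-|m|$. For~(c), note that each exchange decreases the $\ell^1$-distance to the target.
\end{proof}

From now on, $H$ is the hyperplane $|z|=r$, and $P_X$ is the projection of a support $P$ on the coordinates in $X$.

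\section{Bowties and splits}\label{s:splits}

\subsection{The bowtie operation}\label{s:bowtie}

We begin with two invariance properties.

First, the three-term condition does not depend on the order of $E$. Exchanging two consecutive elements $e,f$ multiplies $\chi(m)$ by $(-1)^{m_em_f}$. Unless both belong to $\{a,b,c,d\}$, the three products are multiplied by a common sign. If both do, the product containing $[ef]$ is multiplied by some sign $-\eta$ and the two others by $\eta$, while the coefficients of these two others change sign. So all three terms are multiplied by $-\eta$.

Second, re-signing preserves the three-term condition, as it multiplies the three terms by a common sign. It also preserves realizability: multiply the $j$-th vector of $V_e$ by $\eps(j)\eps(j-1)$, and apply a reflection if $\eps(0)=-1$.

\medskip

Now let $\kappa=\chi\join xy\xi$, and put
\[\alpha(u)=\chi(u\,x^{r-|u|}),\qquad\beta(v)=\xi(y^{r-|v|}\,v),\qquad\text{so that}\quad\kappa(uv)=\alpha(u)\beta(v).\]
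The supports of $\alpha$ and $\beta$ are \Mn-convex. As $x$ and $y$ are matched, they are the projections $P_X$ and $P_Y$ of the support $P$ of $\kappa$, and
\begin{equation}\label{eq:product}
P=(P_X\times P_Y)\cap H .
\end{equation}
By Lemma~\ref{l:facts}, $\kappa$ is a sign function. The elements of $X$ and $Y$ keep their levels, and if $\kappa$ is connected, then so are its factors.

\begin{proof}[Proof of Proposition~\ref{p:bowtie}(i)]
Order $X$ before $Y$, with $x$ last in $\chi$ and $y$ first in $\xi$. Consider the three terms of $\kappa$ for $\sigma=(\sigma',\tau)\in\N^X\times\N^Y$ and $a<b<c<d$. Up to symmetry there are three cases.
\begin{itemize}
\item If $a,b,c,d\in X$, they are the terms of $\chi$ for $(\sigma',|\tau|)$ and $a,b,c,d$, multiplied by $\beta(\tau)^2$.
\item If $a,b,c\in X$ and $d\in Y$, they are the terms of $\chi$ for $(\sigma',|\tau|)$ and $a,b,c,x$, multiplied by $\beta(\tau)\beta(\tau+d)$.
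\item If $a,b\in X$ and $c,d\in Y$, then $[ac][bd]=[ad][bc]$. The condition can thus fail only if this product vanishes and $[ab][cd]\ne0$. But the latter gives $\sigma',\sigma'+a+b\in P_X$ and $\tau,\tau+c+d\in P_Y$, so $[ac][bd]\neq0$ by Lemma~\ref{l:moves}(a).
\end{itemize}
Hence $\kappa$ is a chirotope if $\chi$ and $\xi$ are. Conversely, every triple of terms of $\chi$ that is not identically zero occurs in one of the first two cases with a nonzero multiplier. Indeed, we can take any $\tau\in P_Y$ with the required value of $|\tau|$, and in the second case we obtain $d$ from Lemma~\ref{l:moves}(b). The same holds for $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bowtie}(ii)]
Let $[\ell,h]$ be the levels of $x$.

Suppose that $\kappa$ is realized. Lemma~\ref{l:moves}(b) gives a chain $\tau^\ell\le\dots\le\tau^h$ in $P_Y$ with $|\tau^j|=j$. Each $\tau^j$ selects initial segments of the sequences $V_e$, $e\in Y$. Let $V_x$ list the vectors selected by $\tau^h$, so that those selected by $\tau^j$ come first for each $j$. Keep the sequences attached to $X$. If $u$ has type in $P_X$, the determinant of $u\,x^j$ has sign $\pm\alpha(u)$, where $\pm$ depends only on $j$. So (R1) holds for a re-signing of $\chi$, and (R2) is inherited from $\kappa$. Thus $\chi$ is realizable, and so is $\xi$ by symmetry.

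\medskip

Conversely, take realizations of $\chi$ and $\xi$, and let $b_1,\dots,b_r$ be the standard basis. By (R2), the vectors attached to $X$ span a space of dimension at most $r-\ell$. By (R1), this space is a complement of the span of the first $\ell$ vectors of $V_x$, and $V_x$ is independent. Similar statements hold for $\xi$. After a linear change of coordinates in each realization, we may therefore assume that:
\begin{itemize}
\item the vectors attached to $X$ span $\langle b_1,\dots,b_{r-\ell}\rangle$, and for $j\le h$ the first $j$ vectors of $V_x$ span $\langle b_{r-j+1},\dots,b_r\rangle$;
\item the vectors attached to $Y$ span $\langle b_{r-h+1},\dots,b_r\rangle$, and for $i\le r-\ell$ the first $i$ vectors of $V_y$ span $\langle b_1,\dots,b_i\rangle$.
\end{itemize}
Discard $V_x$ and $V_y$. To the vectors attached to $Y$, apply $D=\operatorname{diag}(\eta_1\theta,\eta_2\theta^2,\dots,\eta_r\theta^r)$, where $\eta_k=\pm1$ and $\theta$ is large. Let $M$ be a matrix of $i$ vectors attached to $X$, and $N$ a matrix of $r-i$ vectors attached to $Y$. Laplace expansion gives
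\begin{equation}\label{eq:laplace}
\det(M\,|\,DN)=\sum_{K\subseteq[r],\ |K|=i}\pm\det M_K\,\det N_{[r]\setminus K}\prod_{k\notin K}\eta_k\theta^k ,
\end{equation}
where subscripts select rows.

Assume that $M$ and $N$ come from words $u$ and $v$ with types in $P_X$ and $P_Y$. For $K=[i]$, the two minors have signs $\alpha(u)$ and $\beta(v)$, up to signs depending only on $i$. This term has strictly the largest degree in $\theta$. For large $\theta$, the determinant thus has sign $\omega_i\,\eta_{i+1}\cdots\eta_r\,\kappa(uv)$, where $\omega_i=\pm1$ depends only on $i$. We choose the $\eta_k$ so that $\omega_i\,\eta_{i+1}\cdots\eta_r$ is independent of $i$. After a reflection if necessary, (R1) holds.

For (R2), let $M$ and $N$ be arbitrary and suppose that~\eqref{eq:laplace} is nonzero. Then both minors are nonzero for some $K$. This forces $[r]\setminus K\subseteq\{r-h+1,\dots,r\}$, so $b_k$ is in the span of $V_x$ for all $k\notin K$. Hence the columns of $M$ can be completed to a basis by vectors of $V_x$. By (R2) for $\chi$, the type of $M$ lies in $P_X$. Likewise the type of $N$ lies in $P_Y$, and we conclude by~\eqref{eq:product}.
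\end{proof}

\subsection{Splits}

\begin{definition}
A bipartition $\{X,Y\}$ of the ground set of a sign function $\kappa$ is a \emph{split} if, for each $i$, the matrix $\big(\kappa(uv)\big)_{u,v}$ has rank at most one. Here $u$ ranges over the words of length $i$ on $X$, and $v$ over the words of length $r-i$ on $Y$.
\end{definition}

This condition is symmetric in $X$ and $Y$, and trivial bipartitions satisfy it. We often name a split by one of its sides.

\begin{lemma}\label{l:factor}
A bipartition $\{X,Y\}$ is a split of $\kappa$ if and only if $\kappa=\chi\join xy\xi$ for some sign functions $\chi$ on $X\uplus\{x\}$ and $\xi$ on $Y\uplus\{y\}$. The factors are unique up to re-signing $x$ by some $j\mapsto\eps(j)$ and $y$ by $j\mapsto\eps(r-j)$.
\end{lemma}
\begin{proof}
The matrices of a bowtie have rank at most one by~\eqref{eq:bowtie}. Conversely, each nonzero matrix of a split can be written as $\big(\alpha(u)\beta(v)\big)$, with entries in $\{-1,0,1\}$, in exactly two ways, which are opposite. For a zero matrix we take $\alpha=\beta=0$, as we must if $x$ and $y$ are to be matched. The maps $\alpha$ and $\beta$ inherit the symmetry rule. Their supports are $P_X$ and $P_Y$, which are \Mn-convex. So $\chi(u\,x^{r-|u|})=\alpha(u)$ and $\xi(y^{r-|v|}v)=\beta(v)$ define sign functions with the required properties.
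\end{proof}

\begin{lemma}\label{l:local}
Let $\kappa=\chi\join xy\xi$ and $\emptyset\neq A\subseteq X$. Then $A$ is a split of $\kappa$ if and only if it is a split of $\chi$.
\end{lemma}
\begin{proof}
For words $u$ on $A$, $u'$ on $X\setminus A$ and $v$ on $Y$, we have $\kappa(uu'v)=\chi(uu'x^{|v|})\beta(v)$. Every level of $x$ is the length of some $v$ with $\beta(v)\ne0$. So the matrices of $\kappa$ and of $\chi$ associated with $A$ have the same nonzero columns, up to signs and repetitions.
\end{proof}

\subsection{Commutativity and associativity}

By the symmetry rule, $(\xi\join yx\chi)(uv)=(-1)^{|u||v|}(\chi\join xy\xi)(uv)$. This accounts for the rule for reversing an edge. Re-signing an element other than $x$ and $y$ clearly commutes with the bowtie.

Consider two edges oriented away from a common node $\chi$, with proxies $x_1,y_1$ and $x_2,y_2$, and leading to $\xi_1$ and $\xi_2$. Contracting them in either order gives the sign function
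\[u\,v_1v_2\ \longmapsto\ \chi\big(u\,x_1^{|v_1|}x_2^{|v_2|}\big)\;\xi_1\big(y_1^{r-|v_1|}v_1\big)\;\xi_2\big(y_2^{r-|v_2|}v_2\big).\]
Other orientations reduce to this one by reversing edges, and disjoint edges do not interact. Hence $\chi_T$ is well defined and depends only on the equivalence class of $T$.

\section{Existence and uniqueness of the canonical tree}\label{s:canonical}

In Sections~\ref{s:uncross} to~\ref{s:conclude}, $\kappa$ is a connected sign function on a set $E$ with $|E|\ge3$, and $P$ is its support.

\subsection{Uncrossing splits}\label{s:uncross}

By Lemma~\ref{l:facts}(b), the polytope $\conv P$ is defined within $H$ by bounds on the sums $z(S)$ with $\emptyset\ne S\subsetneq E$. By connectivity, none of these bounds is tight on all of $P$, so $\conv P$ is full-dimensional in $H$. Each facet is therefore defined by one of the bounds, and it determines the bipartition $\{S,E\setminus S\}$. We call these bipartitions the \emph{walls} of $\kappa$.

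\begin{lemma}\label{l:walls}\leavevmode
\begin{enumerate}[(i)]
\item No wall crosses a split.
\item If $E=A_1\uplus\dots\uplus A_k$ and each wall has a side contained in some $A_i$, then $P=(P_{A_1}\times\dots\times P_{A_k})\cap H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{X,Y\}$ be a split. By~\eqref{eq:product} and Lemma~\ref{l:facts}, $\conv P$ is defined within $H$ by bounds on sums $z(S)$ with $S\subseteq X$ or $S\subseteq Y$. Every facet is defined by one of these bounds, which proves~(i).

For~(ii), a point of the right-hand side agrees on each $A_i$ with some point of $P$. It thus satisfies all facet inequalities. Being an integer point of $\conv P$, it lies in $P$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{l:cross}
If $X$ and $X'$ are crossing splits, then $X\cap X'$ is a split.
\end{lemma}
\begin{proof}
Write $E=A\uplus B\uplus C\uplus D$ with $X=A\cup B$ and $X'=A\cup D$. A bipartition that crosses neither $X$ nor $X'$ has a side contained in one of these four sets. By Lemma~\ref{l:walls},
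\[P=(P_A\times P_B\times P_C\times P_D)\cap H .\]
Fix two words $u,u'$ on $A$ with types in $P_A$ and with the same length $i$. The set
\[W=\{m\in P_B\times P_C\times P_D:\ |m|=r-i\}\]
is M-convex, and the rows of $u$ and $u'$ are nonzero exactly on the words with type in $W$. For $m\in W$, put $\phi(m)=\kappa(uw)\kappa(u'w)$, where $w$ is any word of type $m$. We must show that $\phi$ is constant.

Since $A\cup B$ is a split, $\phi(m)=\phi(m')$ whenever $m$ and $m'$ agree on $B$. Since $A\cup D$ is a split, the same holds when they agree on $D$. By Lemma~\ref{l:moves}(c), it remains to treat $m'=m-b+d$ with $b\in B$ and $d\in D$. Let $m_C$ be the restriction of $m$ to $C$. By connectivity, the coordinate sum is not constant on $P_C$. So Lemma~\ref{l:moves}(b) gives $c\in C$ for which one of the following holds.
\begin{itemize}
\item We have $m_C+c\in P_C$. Then $m-b+c$ lies in $W$, and agrees with $m$ on $D$ and with $m'$ on $B$.
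\item We have $m_C-c\in P_C$. Then $m-c+d$ lies in $W$, and agrees with $m$ on $B$ and with $m'$ on $D$.
\end{itemize}
In both cases $\phi(m)=\phi(m')$.
\end{proof}

We may thus apply to the splits of $\kappa$ the following theorem of Cunningham and Edmonds~\cite{CE}; see also~\cite{BHR}.

\begin{theorem}\label{t:CE}
Let $\mathcal F$ be a family of bipartitions of a finite set that contains the trivial ones. Assume that whenever two members cross, the intersection of any side of one with any side of the other is a side of a member. Assume also that $\mathcal F$ has nontrivial members, and that each of them is crossed by another member. Then $\mathcal F$ consists either of all bipartitions, or of the bipartitions into two arcs of some cyclic order.
\end{theorem}

\subsection{Alternating sign functions}

Call $\kappa$ \emph{circular} if $E$ has a cyclic order all of whose nonempty proper arcs are splits.

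\begin{proposition}\label{p:alt}
If $|E|\ge4$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\kappa$ is alternating;
\item $\kappa$ is circular;
\item $\kappa$ has nontrivial splits, and each of them is crossed by a split.
\end{enumerate}
If they hold, every factor of $\kappa$ with at least four elements is alternating.
\end{proposition}
\begin{proof}
In a cyclic order, every nontrivial bipartition is crossed by an arc with two elements. So (b) implies (c). The converse is Theorem~\ref{t:CE}.

If~\eqref{eq:alt} holds, then the initial segments of the ordering are splits. Moving the last block $e_k^{j}$ to the front multiplies the value by $(-1)^{j(r-j)}$, which preserves the form~\eqref{eq:alt}. So (a) implies (b).

\medskip

Now assume (b), for the order $e_1,\dots,e_k$ with indices modulo $k$. We index coordinates and levels by $i$ instead of $e_i$. No wall crosses an arc, so all walls are trivial. By Lemma~\ref{l:walls},
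\[P=\{m\in\N^E:\ |m|=r,\ \ell_i\le m_i\le h_i\text{ for all }i\},\]
and $\ell_i<h_i$ by connectivity. It suffices to make $m\mapsto\kappa(m)$ constant on $P$ by re-signing.

Call \emph{strip} the set of integer points $(p,q)$ of an axis-parallel rectangle that satisfy $s\le p+q\le s'$, for some integers $s<s'$. If a strip contains $(p+1,q)$ and $(p,q+1)$, then it contains $(p,q)$ or $(p+1,q+1)$. It follows that a strip is connected by horizontal and vertical unit steps.

\smallskip
\emph{Step 1: first differences.} For $\sigma$ with $\sigma+e_i$ and $\sigma+e_{i+1}$ in $P$, put
\[g_i(\sigma_i,\sigma_{i+1})=\kappa(\sigma+e_i)\,\kappa(\sigma+e_{i+1}).\]
This depends only on $(\sigma_i,\sigma_{i+1})$, because $\{e_i,e_{i+1}\}$ is a split. Indeed, bringing these two blocks to the front costs the same sign in both factors if $i<k$, and signs that depend only on $\sigma_k$ if $i=k$. With $R=E\setminus\{e_i,e_{i+1}\}$, the domain of $g_i$ is the strip
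\[\ell_i\le p<h_i,\qquad\ell_{i+1}\le q<h_{i+1},\qquad\ell(R)\le r-1-p-q\le h(R).\]

\smallskip
\emph{Step 2: second differences.} Call $\sigma$ \emph{$i$-admissible} if $\sigma+2e_i$ and $\sigma+e_{i-1}+e_{i+1}$ lie in $P$. For such a $\sigma$, consider the sign
\[\delta_i(\sigma)=\kappa(\sigma+2e_i)\,\kappa(\sigma+e_i+e_{i+1})\,\kappa(\sigma+e_{i-1}+e_i)\,\kappa(\sigma+e_{i-1}+e_{i+1}).\]
Put $p=\sigma_i$. Pairing the four factors in two ways gives
\begin{equation}\label{eq:delta}
\delta_i(\sigma)=g_i(p+1,\sigma_{i+1})\,g_i(p,\sigma_{i+1})=g_{i-1}(\sigma_{i-1},p+1)\,g_{i-1}(\sigma_{i-1},p).
\end{equation}
For fixed $p$, the pairs $(\sigma_{i-1},\sigma_{i+1})$ that occur form a strip, because $E$ has a fourth element and this element has at least two levels. By~\eqref{eq:delta}, $\delta_i$ is unchanged by unit steps in this strip, so it depends only on $p$.

Re-signing $e_i$ by $\eps$ multiplies $\delta_i$ by $\eps(p)\eps(p+2)$ and leaves the other $\delta_j$ unchanged. We may therefore assume that all $\delta_i$ are identically $1$.

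\smallskip
\emph{Step 3: conclusion.} Suppose that $(p,q)$ and $(p+1,q)$ are in the domain of $g_i$. Then $\ell(R)\le r-2-p-q<h(R)$. We can thus complete $\sigma_i=p$ and $\sigma_{i+1}=q$ to a vector $\sigma$ with $|\sigma|=r-2$, $\ell\le\sigma\le h$ and $\sigma_{i-1}<h_{i-1}$. This vector is $i$-admissible, so $g_i(p,q)=g_i(p+1,q)$ by~\eqref{eq:delta}. The same argument with $\delta_{i+1}$ handles vertical steps. Hence each $g_i$ is constant.

Re-signing $e_2,\dots,e_k$ in turn by $j\mapsto(-1)^j$ when needed, we obtain $g_1=\dots=g_{k-1}=1$. Finally, $P$ is connected by the steps $\pm(e_i-e_{i+1})$ with $i<k$. To see this, encode $m$ by a binary string made of $k$ blocks, the $i$-th having length $h_i-\ell_i\ge1$ and containing $m_i-\ell_i$ ones, and use adjacent transpositions. So $\kappa(m)$ is constant on $P$, and (a) holds.

\medskip

For the last assertion, Theorem~\ref{t:CE} shows that any given split is an arc of a cyclic order whose arcs are all splits. By Lemma~\ref{l:local}, the corresponding factors are circular. They are also connected, so the equivalence applies to them.
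\end{proof}

\subsection{Trees and families of splits}

Let $T$ be a decorated tree representing $\kappa$. Each edge of $T$ defines a bipartition of $E$, and we write $\mathcal S(T)$ for the set of these bipartitions.

\begin{lemma}\label{l:trees}
The map $T\mapsto\mathcal S(T)$ is a bijection from the equivalence classes of trees representing $\kappa$ to the sets of pairwise noncrossing nontrivial splits of $\kappa$.
\end{lemma}
\begin{proof}
Contracting all edges but one shows that the members of $\mathcal S(T)$ are splits. They do not cross. Since each node has at least three elements, they are nontrivial, and distinct edges give distinct splits.

Given a set $\mathcal S$ as in the statement, we prove existence and uniqueness of $T$ by induction on $|\mathcal S|$. The empty set is clear. Otherwise pick $\{X,Y\}\in\mathcal S$ and write $\kappa=\chi\join xy\xi$. Every other member of $\mathcal S$ has a side strictly contained in $X$ or in $Y$. By Lemma~\ref{l:local}, these members give noncrossing nontrivial splits of $\chi$ and of $\xi$. Joining the two corresponding trees at $x$ and $y$ proves existence.

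Now take any tree for $\mathcal S$. Up to equivalence, its edge $\{X,Y\}$ is oriented from $X$ to $Y$. By Lemma~\ref{l:factor}, we can re-sign this edge so that the two subtrees represent exactly $\chi$ and $\xi$. By induction, they are unique up to equivalence.
\end{proof}

Each element of a node stands for a nonempty subset of $E$: itself, or the nonproxy elements beyond it if it is a proxy. So each bipartition of a node \emph{induces} a bipartition of $E$. We use three properties of this construction.
\begin{enumerate}
\item[(T1)] The induced bipartition is a split of $\kappa$ if and only if the original one is a split of the decoration. This follows by iterating Lemma~\ref{l:local}.
\item[(T2)] Two induced bipartitions cross if and only if they are induced at the same node by crossing bipartitions.
\item[(T3)] A bipartition $\{A,B\}$ that crosses no member of $\mathcal S(T)$ is induced at some node. Indeed, each edge has a side contained in $A$ or in $B$. Direct the edge away from such a side, and take a sink.
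\end{enumerate}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:conclude}

Let $\mathcal S_0$ be the set of nontrivial splits of $\kappa$ that are crossed by no split, and let $T_0$ be the tree given by Lemma~\ref{l:trees}. By (T3), every split of $\kappa$ is induced at a node of $T_0$. All the decorations below are iterated factors of $\kappa$, so they are connected.

\subsubsection*{Existence.}
A nontrivial split of a node of $T_0$ induces a nontrivial split of $\kappa$ that is not in $\mathcal S_0$. The latter is crossed by a split, which by (T2) is induced at the same node. By Proposition~\ref{p:alt}, each node is therefore indecomposable or alternating.

If an edge could be contracted into an alternating node, that node would have at least four elements. By Proposition~\ref{p:alt}, the split defined by the edge would be crossed by a split, contrary to the definition of $\mathcal S_0$. So $T_0$ is canonical.

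\subsubsection*{Uniqueness.}
Let $T$ be a canonical tree representing $\kappa$. By (T3), each member of $\mathcal S_0$ is induced by a split of a node of $T$. If this split were nontrivial, the node would be alternating and the split would be crossed. So it is trivial, and the member comes from an edge. Thus $\mathcal S_0\subseteq\mathcal S(T)$.

Suppose that some edge $f$ of $T$ defines a split outside $\mathcal S_0$. Contracting all such edges gives a tree equivalent to $T_0$. The node that absorbs $f$ is decomposable, hence alternating. The node obtained from $T$ by contracting only $f$ is either this node or an iterated factor of it, and has at least four elements. By Proposition~\ref{p:alt} it is alternating, which is impossible as $T$ is canonical. Hence $\mathcal S(T)=\mathcal S_0$, and $T$ is equivalent to $T_0$.

\medskip

The last sentence of the theorem follows from Proposition~\ref{p:bowtie}, by induction on the number of edges.\qed

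\subsection{The planar theorem as a special case}\label{s:plane}

Extend a planar chirotope $\kappa$ to a sign function $\hat\kappa$ of rank $3$ by setting
\[\hat\kappa(e^2f)=\hat\kappa(fe^2)=\hat\kappa(e^3)=1 .\]
Every type of length $3$ is in its support, so $\hat\kappa$ is connected. It need not satisfy the three-term condition, which is why we stated Theorem~\ref{t:main} for sign functions.

If $\kappa$ is the bowtie of $\chi$ and $\xi$ in the sense of~\cite{BFGK}, then $\hat\kappa=\hat\chi\join xy\hat\xi$ by~\eqref{eq:bowtie}. Conversely, let $\{X,Y\}$ be a split of $\hat\kappa$, and let $a,a'\in X$ be distinct. The row of $aa'$ is proportional to the constant row of $a^2$, so $\kappa(a,a',b)$ is independent of $b\in Y$. The same holds with the sides exchanged. The splits of $\hat\kappa$ are thus exactly the modular bipartitions of $\kappa$.

If $\kappa$ is convex, then $\hat\kappa$ equals $1$ on all words that are increasing along the hull, so it is alternating. Conversely, if $\hat\kappa$ is alternating, then consecutive pairs are modules. Hence $\kappa$ is constant on increasing triples, and so it is convex. Finally, a planar bowtie is convex exactly when both factors are~\cite[Corollary~3.4]{BFGK}.

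It follows that a tree of planar chirotopes is canonical in the sense of~\cite{BFGK} if and only if its extension is canonical in ours. Such a tree exists for each noncrossing set of nontrivial modular bipartitions, and it is determined by that set, since its decorations are restrictions of $\kappa$. Theorem~\ref{t:main} for $\hat\kappa$ therefore gives~\cite[Theorem~1.3]{BFGK}.

\section{Counting decomposable planar chirotopes}\label{s:count}

In this section all chirotopes are planar, and modules and bowties are those of~\cite{BFGK}.

\subsection{Reduction to modules of size two}

This subsection applies to both the realizable and the abstract case. In both, Goaoc and Welzl~\cite{GW} proved that the number of extreme elements of a uniformly random chirotope on $[n]$, $n\ge3$, has mean $4-\frac8{n^2-n+2}$ and variance at most $3$.

An extreme element orders the other elements radially~\cite[Lemma~2.2]{BFGK}. Let $s_n$ be the number of chirotopes on $[n+1]$ in which $n+1$ is extreme and induces the natural order on $[n]$. A given element is then extreme in $n!\,s_n$ chirotopes on $[n+1]$. Double counting gives
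\begin{equation}\label{eq:st}
n!\,s_{n-1}=\Big(4-\frac8{n^2-n+2}\Big)\,t_n .
\end{equation}
By~\cite[Proposition~1.1 and Observation~3.6]{BFGK}, the chirotopes with a given nontrivial module correspond bijectively to the pairs of factors with extreme proxies. For $2\le k\le n-2$, the number of chirotopes on $[n]$ with a marked module of size $k$ is therefore
\[b_{n,k}=\binom nk\,k!\,s_k\,(n-k)!\,s_{n-k}=n!\,s_k\,s_{n-k}.\]
As $s_2=1$, Equation~\eqref{eq:st} shows that $b_{n,2}$ is the main term in Theorem~\ref{t:count}. Put $R_n=\sum_{3\le k\le n/2}b_{n,k}$.

\begin{lemma}\label{l:reduction}
We have $d_n=b_{n,2}+O(n^2t_{n-2}+R_n)$.
\end{lemma}
\begin{proof}
Clearly $d_n\le b_{n,2}+R_n$. By the Bonferroni inequality, $b_{n,2}-d_n$ is at most the number of chirotopes with a marked pair $\{M,M'\}$ of distinct modules of size two.

If $M$ meets $M'$, then $M\cup M'$ is a module, by~\cite[Lemma~3.9]{BFGK} applied to the complements. This case contributes at most $3b_{n,3}$.

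Otherwise, factoring out $M$ and $M'$ leaves two triangles and a chirotope of size $n-2$ in which two prescribed elements are extreme. The number of extreme elements has bounded second moment, so there are $O(n^{-2}t_{n-2})$ such chirotopes. There are $O(n^4)$ choices for $M$, $M'$ and the triangles.
\end{proof}

\subsection{The realizable case}

We use the multihomogeneous B\'ezout theorem~\cite{MS}, in the following form. Consider a square polynomial system whose variables form groups of sizes $n_1,\dots,n_g$, and whose $i$-th equation has degree at most $d_{ij}$ in the $j$-th group. Its number of isolated complex solutions is at most the coefficient of $\prod_jz_j^{n_j}$ in $\prod_i\sum_jd_{ij}z_j$.

\begin{proof}[Proof of Proposition~\ref{p:bezout}]
For $p=(p_1,\dots,p_n)\in(\R^2)^n$ and a triple $I\subseteq[n]$, let $D_I(p)$ be the orientation determinant of $I$. It has degree one in each $p_a$ with $a\in I$. On the open set where no $D_I$ vanishes, consider
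\[\Psi(p)=\sum_I\ln|D_I(p)|-\tfrac12\|p\|^2+\langle w,p\rangle .\]
By Sard's theorem, we can choose $w\in\R^{2n}$ so that all critical points of $\Psi$ are nondegenerate. The function tends to $-\infty$ at infinity and near the hypersurfaces $D_I=0$. So the set of realizations of each realizable chirotope contains a critical point.

Each critical point gives a solution of the system
\[\lambda_ID_I(p)=1\quad\text{for all }I,\qquad\qquad\sum_I\lambda_I\nabla D_I(p)-p+w=0 .\]
This solution is isolated among the complex ones, because the Hessian of $\Psi$ is invertible. Take one group of variables for each $p_a$, and a single group for all the $\lambda_I$. The number of isolated solutions is at most the coefficient of $z_0^{\binom n3}z_1^2\cdots z_n^2$ in
\[(z_0+z_1+\dots+z_n)^{2n}\,\prod_I\Big(z_0+\sum_{a\in I}z_a\Big).\]
A contribution to this coefficient is determined by specifying, for each $a\in[n]$, the two factors that supply $z_a$. This variable occurs in $\binom{n-1}2+2n\le(n+1)^2/2$ factors. So there are at most $(n+1)^4/8$ choices for each $a$.
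\end{proof}

In the other direction, the lines spanned by $j$ generic points form $(j^4-6j^3+23j^2-26j+8)/8$ cells, and different cells give different extensions; see~\cite[Lemma~5.3]{BFGK}. Hence
\begin{equation}\label{eq:ratio}
t_{j+1}\ge3\binom j4\,t_j .
\end{equation}

\begin{lemma}\label{l:tailreal}
In the realizable case, $R_n=O(n^2t_{n-2})$.
\end{lemma}
\begin{proof}
Let $3\le k\le n/2$. All implied constants are absolute. By~\eqref{eq:st},
\[b_{n,k}=O\Big(\binom nk\frac{t_{k+1}\,t_{n-k+1}}{kn}\Big).\]
Proposition~\ref{p:bezout} and $k^k\le e^kk!$ give $t_{k+1}=O\big(k^4\,k!^4\,(e^4/8)^k\big)$. For $j\ge n/2$ we have $3\binom j4=(1-O(1/n))\,j^4/8$. So iterating~\eqref{eq:ratio} gives
\[\frac{t_{n-2}}{t_{n-k+1}}=\Omega\Big(8^{-k}\prod_{j=n-k+1}^{n-3}j^4\Big)=\Omega\Big(8^{-k}\,k!^4\binom nk^4n^{-12}\Big).\]
Moreover $\binom nk\binom k3=\binom n3\binom{n-3}{k-3}\ge\binom n3\binom{2k-6}{k-3}$, so that $\binom nk=\Omega(n^34^kk^{-4})$. Altogether,
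\[\frac{b_{n,k}}{n^2t_{n-2}}=O\Big(k^3e^{4k}n^9\binom nk^{-3}\Big)=O\big(k^{15}(e^4/64)^k\big).\]
This is summable in $k$, as $e^4<55$.
\end{proof}

\subsection{The abstract case}

Here $s_n$ is the number of simple arrangements of $n$ pseudolines drawn as wiring diagrams. Two diagrams are identified when each wire meets the others in the same order~\cite{Knu,FW}. Knuth~\cite{Knu} proved that
\begin{equation}\label{eq:knuth}
s_{n+1}\le3^ns_n\qquad\text{and}\qquad s_n\ge2^{n^2/6-O(n)} .
\end{equation}

\begin{lemma}\label{l:tailabs}
In the abstract case, $R_n=O(n^2t_{n-2})$.
\end{lemma}
\begin{proof}
By~\eqref{eq:st}, we must show that $\sum_{3\le k\le n/2}s_ks_{n-k}=O(s_{n-3})$. Each term with $k\le15$ is at most $s_{15}s_{n-3}$.

For the other terms we use the construction of Felsner and Valtr~\cite{FV}. Take three bundles of $a$, $b$ and $c$ wires. Perform the crossings inside each bundle first, and then let the bundles cross one another. The ways of doing the second step correspond to the lozenge tilings of a hexagon with sides $a,b,c$. Their number is nondecreasing in each parameter, and is given by MacMahon's formula
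\[M(a,b,c)=\prod_{i=0}^{c-1}\frac{i!\,(a+b+i)!}{(a+i)!\,(b+i)!}.\]
Thus $s_{a+b+c}\ge s_as_b\,M(a,b,c)$.

For $15<k\le n/2$, take $a=k-15$, $b=n-k$ and $c=12$. By Stirling's formula, $M(a,b,12)\ge M(a,a,12)\ge4^{12k}k^{-O(1)}$. By~\eqref{eq:knuth}, $s_k\le3^{15k}s_a$. Therefore
\[\frac{s_k\,s_{n-k}}{s_{n-3}}\le k^{O(1)}\Big(\frac{3^{15}}{4^{12}}\Big)^k .\]
This is summable, as $3^{15}=14\,348\,907<16\,777\,216=4^{12}$.
\end{proof}

We also need an abstract counterpart of~\eqref{eq:ratio}, valid for every large $n$. This is the ingredient that~\cite{BFGK} identifies as missing.

\begin{lemma}\label{l:expo}
In the abstract case, $s_{n+1}/s_n=2^{\Theta(n)}$.
\end{lemma}
\begin{proof}
The upper bound is~\eqref{eq:knuth}. For the lower bound, we first show that most arrangements have many triangles. We do so by encoding an arrangement by the sizes of its cells, much as in valence coding of meshes~\cite{TG}.

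Ignore the top and bottom cells. Label each other cell by its number of edges if it is bounded on the right, and by $0$ otherwise. Sweep the diagram from left to right by a curve that meets each wire once, and start by listing the labels of the $n-1$ labeled cells that it meets. At any time, the two current edges of such a cell end at a common crossing exactly when the number of its edges met so far equals its label. As long as crossings remain, some cell has this property. We pass the topmost such crossing and append the label of the new cell. The whole sweep can be replayed from the list of labels, so this list determines the arrangement. Its length is $\binom n2+n-1\le n^2$.

There are $n^2$ edges and $\binom n2+n+1$ cells, so the average size of a cell is less than~$4$. Let $\tau$ be the number of bounded triangles. The only other cells that may have size less than $4$ are the $2n$ unbounded ones, which have size at least~$2$. So the sum of $|\mathrm{size}-4|$ over all cells is at most $2(\tau+4n)$. The list is therefore at $\ell^1$-distance at most $2\tau+12n$ from $(4,\dots,4)$.

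At most $2^L\binom{n^2+L}{L}$ lists lie within distance $L$. Hence, for a small enough constant $\eps>0$ and large $n$, at most $2^{n^2/10}$ arrangements have $\tau\le\eps n^2$. By~\eqref{eq:knuth}, at least half of all arrangements have more than $\eps n^2$ bounded triangles.

\medskip

In such an arrangement, some wire has at least $\eps n$ triangles along one of its two sides. Add a parallel wire on that side, crossing the original one at the far right. At each of these triangles, the new wire may pass on either side of the opposite vertex. No two bounded triangles share an edge, as otherwise two wires would cross twice, so these choices are independent. We obtain at least $2^{\eps n}$ arrangements of $n+1$ wires with one marked wire, and deleting the marked wire gives back the original arrangement. Hence $(n+1)\,s_{n+1}\ge2^{\eps n}s_n/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:count}}

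Lemmas~\ref{l:reduction}, \ref{l:tailreal} and~\ref{l:tailabs} give the displayed formula. The error term is $o(n\,t_{n-1})$, by~\eqref{eq:ratio} in the realizable case, and by~\eqref{eq:st} and Lemma~\ref{l:expo} in the abstract case. In both cases we thus have
\begin{equation}\label{eq:prop}
\frac{d_n}{t_n}\sim\frac{4n\,t_{n-1}}{t_n}\sim\frac{4\,s_{n-2}}{s_{n-1}} .
\end{equation}
With Lemma~\ref{l:expo}, this proves~(i).

For~(ii), put $\rho_n=t_n/\big(3\binom{n-1}4t_{n-1}\big)$ for $n\ge5$. Then $d_n/t_n\sim32/(\rho_nn^3)$, and $\rho_n\ge1$ by~\eqref{eq:ratio}. This gives the upper bound. By Proposition~\ref{p:bezout} and Stirling's formula, $\sum_{5\le n\le N}\ln\rho_n\le(4+o(1))N$. So for $1<L'<L$, the integers with $\rho_n>L'$ have upper density at most $4/\ln L'$. Letting $L'$ tend to $L$ gives the density statement.

Finally, a chirotope counted by $s_n$ is determined by its values on the triples of $[n]$. Deleting any element of $[n]$ and relabeling in increasing order gives a chirotope counted by $s_{n-1}$. Each triple survives $n-3$ of these $n$ deletions. Shearer's inequality~\cite{CGFS} states that if each coordinate of a finite set of vectors is kept by at least $q$ of several coordinate projections, then the $q$-th power of its size is at most the product of the sizes of its images. Here it gives $s_n^{\,n-3}\le s_{n-1}^{\,n}$. By Proposition~\ref{p:bezout}, $s_n^{1/n}=O(n^3)$, so
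\[s_n/s_{n-1}\le s_n^{3/n}=O(n^9).\]
The lower bound in~(ii) now follows from~\eqref{eq:prop}.\qed

\begin{thebibliography}{99}

\bibitem{BHKKL} M. Baker, J. Huh, D. Kim, M. Kummer and O. Lorscheid. Representation theory for polymatroids. arXiv:2507.14718, 2025.

\bibitem{BES} E. Bartzos, I. Z. Emiris and J. Schicho. On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs. arXiv:2005.14485, 2020.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler. \emph{Oriented Matroids}, second edition. Cambridge University Press, 1999.

\bibitem{BFGK} M. Bouvel, V. F\'eray, X. Goaoc and F. Koechlin. A canonical tree decomposition for order types, and some applications. arXiv:2403.10311, 2024. Extended abstract in \emph{SoCG 2024}, LIPIcs 293, 23:1--23:18.

\bibitem{BFGK2} M. Bouvel, V. F\'eray, X. Goaoc and F. Koechlin. Large chirotopes with computable numbers of triangulations. arXiv:2603.10251, 2026.

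\bibitem{BHR} B.-M. Bui-Xuan, M. Habib and M. Rao. Tree-representation of set families and applications to combinatorial decompositions. \emph{European J. Combin.} 33 (2012), 688--711.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan and B. Sturmfels. The maximum likelihood degree. \emph{Amer. J. Math.} 128 (2006), 671--697.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{CS} H. Crapo and W. Schmitt. The free product of matroids. \emph{European J. Combin.} 26 (2005), 1060--1065.

\bibitem{CE} W. H. Cunningham and J. Edmonds. A combinatorial decomposition theory. \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{FV} S. Felsner and P. Valtr. Coding and counting arrangements of pseudolines. \emph{Discrete Comput. Geom.} 46 (2011), 405--416.

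\bibitem{FW} S. Felsner and H. Weil. Sweeps, arrangements and signotopes. \emph{Discrete Appl. Math.} 109 (2001), 67--94.

\bibitem{FG} V. Fock and A. Goncharov. Moduli spaces of local systems and higher Teichm\"uller theory. \emph{Publ. Math. IH\'ES} 103 (2006), 1--211.

\bibitem{FT} A. Frank and \'E. Tardos. Generalized polymatroids and submodular flows. \emph{Math. Programming} 42 (1988), 489--563.

\bibitem{GW} X. Goaoc and E. Welzl. Convex hulls of random order types. \emph{J. ACM} 70 (2023). arXiv:2003.08456.

\bibitem{Knu} D. E. Knuth. \emph{Axioms and Hulls}. Lecture Notes in Computer Science 606, Springer, 1992.

\bibitem{LW} J. Lawrence and L. Weinberg. Unions of oriented matroids. \emph{Linear Algebra Appl.} 41 (1981), 183--200.

\bibitem{MS} A. Morgan and A. Sommese. A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. \emph{Appl. Math. Comput.} 24 (1987), 101--113.

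\bibitem{Mur} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Nar} H. Narayanan. Free products, principal sums, bipartition complete matroids and the linking operation $(\mathcal M_{SP}\vee\mathcal M_{PQ})\times(S\uplus Q)$. arXiv:2610.14111, 2026.

\bibitem{TG} C. Touma and C. Gotsman. Triangle mesh compression. In \emph{Graphics Interface}, 1998, 26--34.

\end{thebibliography}

\end{document}
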